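\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathrm{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\tX}{\tilde X}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\expit}{\mathrm{expit}}
\newcommand{\wald}{\mathrm{wald}}
\newcommand{\ils}{\mathrm{ils}}
\newcommand{\OB}{\mathrm{OB}}
\newcommand{\COB}{\mathrm{COB}}
\newcommand{\TOB}{\mathrm{TOB}}

\title{\bf Calibration can do harm: model-assisted estimates of the complier average treatment effect near the null hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In randomized experiments, nonlinear covariate adjustment is often followed by a linear regression on the fitted values from both arms. This calibration step is meant to guarantee valid inference and no loss of efficiency, however misspecified the working model is. Its theory needs a rank condition that always fails when the treatment has no effect. We derive the limiting distribution of the calibrated estimator of the complier average treatment effect at and near this null hypothesis, and show that both guarantees fail. With logistic working models and $p\ge2$ covariates, the worst-case null tail of the squared $t$-statistic lies between the tails of $\chi^2_p$ and $\chi^2_{p+1}$. With eleven covariates, a nominal $5\%$ test can therefore reject a true null with limiting probability $97\%$. The worst-case mean squared error of the limit is of exact order $p$ times that of the unadjusted estimator. The test fails for every smooth nonlinear link function, and cross-fitting does not restore its validity. Finally, we give a modified calibration that needs no rank condition, allows weak instruments, and keeps all of the promised efficiency gains. Our analysis is randomization-based.
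\end{abstract}

\section{Introduction}\label{sec:intro}

Units in a randomized experiment do not always take the treatment to which they are assigned. Under the assumptions of \citet{IA1994} and \citet{AIR1996}, the complier average treatment effect (CATE) is still identified, and the Wald estimator is consistent for it. Baseline covariates can make this estimator more precise. An adjustment is attractive to practitioners if it comes with two guarantees that hold even when the working model is wrong: its confidence intervals are valid, and it is no less efficient than no adjustment.

In response to the critique of \citet{Freedman2008}, \citet{Lin2013} proved both guarantees for linear regression with interactions. For logistic and other nonlinear working models, \citet{GB2023} proved the first, but the second can fail. \citet{CF2024} proposed to restore it by applying Lin's regression to the fitted values from the two arms, an idea related to model calibration in survey sampling \citep{WS2001}. \citet{Ren2021} carried this \emph{no-harm calibration} over to experiments with non-compliance and a binary outcome. \citet{Bannick2025} extended it to covariate-adaptive trials and implemented it in the \textsf{RobinCar} package, and \citet{Kakehi2026} developed cross-fitted versions for ratios of treatment effects.

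These guarantees rest on a rank condition: the limiting fitted values must not be collinear. See Condition 5 of \citet{Ren2021}, Section 4 of \citet{Bannick2025} and Assumption 4 of \citet{Kakehi2026}. The condition looks technical, but it excludes the null hypothesis of no effect, under which both arms estimate the same function. It also excludes the local alternatives in which few units are affected. Thus it leaves open whether a calibrated analysis controls its type I error. One might expect a redundant regressor to be harmless. However, least squares depends only on the span of the regressors. The difference between the two fits is noise of order $n^{-1/2}$, and calibration magnifies it into a covariate of order one that depends on the treatment assignment.

Our first contribution is the limiting distribution of the calibrated estimator in this regime, together with its worst case. With $p$ covariates, the worst-case null tail of the squared $t$-statistic is at least that of $\chi^2_p$ and at most that of $\chi^2_{p+1}$. Adjusting for two fitted values can thus distort a test as much as choosing the most significant linear combination of $p$ outcomes. The estimator can also be worse than both the Wald estimator and the uncalibrated estimator by a factor of order $p$, and this order is exact. These results hold with two-sided non-compliance, with one-sided non-compliance, and with full compliance, where the CATE is the usual average treatment effect.

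Our second contribution is to rule out two natural remedies. Changing the link function does not help, because the linear model is the only generalized linear working model for which calibration is always valid. Cross-fitting does not help for any number of folds. With many folds, a single covariate is enough to drive the type I error to one.

Our third contribution is a calibration that does deliver both guarantees. It adds the gradients of the fitted models to the regressors and uses a vanishing ridge penalty. It is valid with no rank condition and at any instrument strength, and it is at least as efficient as each of the four estimators of \citet{Ren2021} whenever their theory applies.

Non-normal limits and chi-square bounds are known for Wald tests of singular hypotheses \citep{DRZ2013,DX2016}. There the singularity belongs to the hypothesis; here the hypothesis is regular and the estimator creates the singularity. \citet{Zhao2026} observed inflated standard deviations in simulations after calibrating jackknife predictions, but we know of no earlier limit theory or size bound for unpenalized calibration at the null. The two ingredients of our repair are not new. Ridge penalties are a standard remedy for collinear calibration variables \citep{BC1984}, and residuals orthogonal to the gradient also arise when the working model is fitted by nonlinear least squares \citep{RvdL2008,Qu2024}.

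Section~\ref{sec:framework} sets out the framework. Section~\ref{sec:cob} studies the calibrated estimator near the null. Section~\ref{sec:tob} gives the modified estimator, and Section~\ref{sec:mcate} extends it to the multiplicative effect. Section~\ref{sec:example} works out an example, and Section~\ref{sec:discussion} concludes. All proofs are in the Supplementary Material.

\section{Framework, notation, and assumptions}\label{sec:framework}

We use the framework of \citet{Ren2021}. A uniformly random set of $n_1$ out of $n$ units is assigned to treatment ($Z_i=1$), and the other $n_0$ units to control ($Z_i=0$). Let $p_z=n_z/n$. Under assignment $z$, unit $i$ receives the binary treatment $D_i(z)$ and has the binary outcome $Y_i(z)$. It has covariates $X_i\in\mathbb R^p$, where $p$ does not depend on $n$, and $\tX_i=(1,X_i^\T)^\T$. Only the assignment is random. A bar with subscript $z$ denotes a mean in arm $z$. The letters $S$ and $s$ denote finite-population and within-arm variances and covariances. For $R=Y,D$, let $\tau_R=n^{-1}\sum_i\{R_i(1)-R_i(0)\}$.

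\begin{condition}\label{c:id}
(i) $Y_i(1)=Y_i(0)$ whenever $D_i(1)=D_i(0)$; (ii) $D_i(1)\ge D_i(0)$ for all $i$, and $\tau_D>0$; (iii) $\tau_D\ge C_0$ for a constant $C_0>0$.
\end{condition}

Under (i) and (ii), the CATE is $\tau=\tau_Y/\tau_D\in[-1,1]$, and assignment has zero average effect on $A_i(z)=Y_i(z)-\tau D_i(z)$.

Write $\mu_\theta=\expit(\tX^\T\theta)$ and $\omega_\theta=\mu_\theta(1-\mu_\theta)$, so that $\omega_\theta\tX$ is the gradient of $\mu_\theta$. Let $\hat\theta_R(z)$ solve the logistic score equation
\[
\sum_{i:Z_i=z}\tX_i\{R_i(z)-\mu_{\theta,i}\}=0,
\]
and let $\theta_R(z)$ solve the same equation summed over all units. The corresponding fitted values are $\hat\mu_R(z)$ and $\mu_R(z)$, and the population Hessian is $H_R(z)=n^{-1}\sum_i\omega_{\theta_R(z),i}\tX_i\tX_i^\T$.

We allow three \emph{compliance patterns}: two-sided non-compliance, one-sided non-compliance ($D_i(0)\equiv0$), and full compliance ($D_i(z)\equiv z$). No model is fitted for a constant $D(z)$, and its fitted values are omitted from every list below.

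\begin{condition}\label{c:reg}
(i) $p_1$ tends to a limit in $(0,1)$; (ii) $n^{-1}\sum_i|X_i|^4\le M$; (iii) for each fitted model and all large $n$, $\theta_R(z)$ exists and the eigenvalues of $H_R(z)$ are at least $C$. Here $M$ and $C$ are positive constants.
\end{condition}

These are the moment and curvature conditions of \citet{Ren2021}. All of the estimators that we consider have the same form. Given regressors $V_i$ and slopes $\hat\gamma_R(z)$, put
\begin{equation}\label{eq:est}
\hat\tau_R=\bar R_1-\bar R_0-\{p_0\hat\gamma_R(1)+p_1\hat\gamma_R(0)\}^\T(\bar V_1-\bar V_0),\qquad \hat\tau=\hat\tau_Y/\hat\tau_D .
\end{equation}
Let $s_z^2(t)$ be the variance in arm $z$ of $Y_i(z)-tD_i(z)-V_i^\T\{\hat\gamma_Y(z)-t\hat\gamma_D(z)\}$. Up to degrees-of-freedom corrections, the variance estimator and the $t$-statistic are
\[
\hat\sigma^2=\frac{\hat\nu(\hat\tau)}{p_1p_0\hat\tau_D^2},\qquad \hat\nu(t)=p_0s_1^2(t)+p_1s_0^2(t),\qquad T_n=\frac{n^{1/2}(\hat\tau-\tau)}{\hat\sigma}.
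\]
Zero slopes give the Wald estimator. Within-arm least squares on $X_i$ gives the indirect least squares estimator $\hat\tau_\ils$. A unit slope on $\hat\mu_R(z)$ gives the logistic Oaxaca--Blinder estimator $\hat\tau_\OB$. The calibrated Oaxaca--Blinder estimator $\hat\tau_\COB$ uses within-arm least squares, with an intercept, on
\[
\hat W=(\hat\mu_Y(1),\hat\mu_Y(0),\hat\mu_D(1),\hat\mu_D(0))^\T .
\]

For each estimator, let $B_i(z)=A_i(z)-V_i^\T\{\gamma_Y(z)-\tau\gamma_D(z)\}$, with the population versions of the regressors and slopes, and define
\begin{equation}\label{eq:var}
\nu_n=S^2_{p_0B(1)+p_1B(0)},\quad \bar\nu_n=p_0S^2_{B(1)}+p_1S^2_{B(0)},\quad
\sigma^2=\frac{\nu_n}{p_1p_0\tau_D^2},\quad \bar\sigma^2=\frac{\bar\nu_n}{p_1p_0\tau_D^2}.
\end{equation}
By convexity, $\nu_n\le\bar\nu_n$. \citet{Ren2021} showed that each estimator is asymptotically normal with variance $\sigma^2/n$ and that $\hat\sigma^2$ estimates $\bar\sigma^2$. He also showed that, asymptotically, $\sigma^2_\COB\le\min(\sigma^2_\wald,\sigma^2_\OB)$. His results for $\hat\tau_\COB$ assume that $S_W^2$ has a positive definite limit, where $W$ is the population version of $\hat W$. This is the rank condition.

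\section{Calibrated Oaxaca--Blinder estimator near the null}\label{sec:cob}

\subsection{Limiting distribution}

We consider populations that approach a law $P$ of $(X,Y,D(1),D(0))$. Expectations $E$, inner products and norms of functions refer to $L^2(P)$. Let $\mu$, $\omega$ and $H$ be the fitted value, weight and Hessian of the logistic regression of $Y$ on $X$ under $P$, and let $\eta=Y-\mu$. Let $\mathcal W$ be the span of $1$, $\mu$, $\mu_D(1)$ and $\mu_D(0)$, and let $Q$ project onto the orthogonal complement of $\mathcal W$. Define the calibrated residual and the tangent space by
\[
e=QY=Q\eta,\qquad \mathcal T=\{Q(\omega\tX^\T u):u\in\mathbb R^{p+1}\}.
\]

\begin{condition}\label{c:null}
(i) The empirical law of $(X_i,Y_i(0),D_i(1),D_i(0))$ converges weakly to $P$, the proportion of units with $Y_i(1)\ne Y_i(0)$ tends to zero, and $(np_1p_0)^{1/2}\{\theta_Y(1)-\theta_Y(0)\}\to h\in\mathbb R^{p+1}$; (ii) the functions that span $\mathcal W$ are linearly independent, and $e\ne0$; (iii) $\mathcal T$ is not contained in the line spanned by $e$.
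\end{condition}

The sharp null, $Y_i(1)=Y_i(0)$ for all $i$, has $h=0$. Part (ii) says that the only collinearity is the one forced by the null. Part (iii) ensures that the limit below is well defined.

Let $\G$ be the linear, centered Gaussian process on $L^2(P)$ with covariance $\langle f,f'\rangle$. We only evaluate it on fixed finite-dimensional subspaces, so it can be applied to random functions. Put
\[
U=h+H^{-1}\G(\eta\tX),\qquad v=Q(\omega\tX^\T U),\qquad r=e-\frac{\langle e,v\rangle}{\|v\|^2}\,v .
\]

\begin{theorem}\label{t:limit}
Under Conditions~\ref{c:id}--\ref{c:null},
\[
(p_1p_0)^{1/2}\tau_D\,\big(n^{1/2}(\hat\tau_\COB-\tau),\ \hat\sigma_\COB\big)\xrightarrow{d}(\G r,\ \|r\|).
\]
In particular, the calibrated $t$-statistic converges in distribution to $T=\G r/\|r\|$.
\end{theorem}

The function $v$ is the magnified difference between the two fits, and $r$ is the residual after adjusting for it. If $r$ were fixed, $T$ would be standard normal. Here $r$ is built from the same process at which it is evaluated. Write $\hat e=e/\|e\|$, $a=\langle v,\hat e\rangle$ and $v_\perp=v-a\hat e$. Then $r=\|e\|(\|v_\perp\|^2\hat e-av_\perp)/\|v\|^2$, and hence
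\begin{equation}\label{eq:T}
\G r=\|e\|\,\frac{\|v_\perp\|^2\,\G\hat e-a\,\G v_\perp}{a^2+\|v_\perp\|^2},\qquad
T=\frac{\|v_\perp\|\,\G\hat e-a\,\G v_\perp/\|v_\perp\|}{(a^2+\|v_\perp\|^2)^{1/2}} .
\end{equation}

\begin{remark}\label{r:size}
Let $\varrho^2$ be the proportion of $\|e\|^2$ explained by projection on $\mathcal T$. If the logistic model is correct, then $\varrho=0$, $r=e$ and $T$ is standard normal. In general $|a|\le\varrho\|v\|$, so \eqref{eq:T} gives $|T|\le|\G\hat e|+\varrho\chi$, where $\chi^2$ is chi-square with at most $p+1$ degrees of freedom. The distortion thus requires misspecification, which is the case that calibration was designed for.
\end{remark}

\subsection{Worst-case size and efficiency}

Fix a compliance pattern and a limit for $p_1$. Let $\mathcal N_p$ be the set of population sequences with $p$ covariates that satisfy the sharp null and Conditions~\ref{c:id}--\ref{c:null}, with any values of the constants. On the scale of Theorem~\ref{t:limit}, the Wald and uncalibrated estimators have centered normal limits with variances $\var(Y)$ and $\var(\eta)$. Our main result is the following.

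\begin{theorem}\label{t:worst}
For every compliance pattern and every $p\ge2$, the following hold.

(i) For every $q>0$, the calibrated $t$-statistic satisfies
\[
\pr(\chi^2_p>q^2)\ \le\ \sup_{\mathcal N_p}\ \lim_{n\to\infty}\pr(|T_n|>q)\ \le\ \pr(\chi^2_{p+1}>q^2).
\]

(ii) The suprema over $\mathcal N_p$ of $E\{(\G r)^2\}/\var(Y)$ and of $E\{(\G r)^2\}/\var(\eta)$ both lie between $c_0p$ and $p+1$, where $c_0>0$ is an absolute constant.

The lower bounds remain true if $P$ is required to have finite support.
\end{theorem}

Theorem~\ref{t:worst} determines the smallest valid critical value to within one degree of freedom. That value grows like $p^{1/2}$, although the calibration regression never has more than four regressors. Table~\ref{tab:size} gives the resulting sizes.

\begin{table}[ht]
\centering
\caption{Bounds on the worst-case limiting size of the nominal $5\%$ calibrated test}\label{tab:size}
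\begin{tabular}{lccccc}
\hline
Number of covariates & 2 & 3 & 5 & 8 & 11\\
\hline
Lower bound & 0.15 & 0.28 & 0.57 & 0.87 & 0.97\\
Upper bound & 0.28 & 0.43 & 0.70 & 0.92 & 0.99\\
\hline
\end{tabular}
\end{table}

\begin{remark}
The failure is not caused by small samples, separation or heavy tails. The dimension is fixed, the covariates are bounded, and the logistic fits are $n^{1/2}$-consistent. Our populations satisfy the stability, error-process and moment assumptions listed in Theorem 1 of the arXiv version of \citet{CF2024}, so that statement also needs a rank condition. The failure is not special to finite populations either. An independent sample from a finitely supported $P$ in the theorem yields a sequence in $\mathcal N_p$ almost surely, and so has the same limits.
\end{remark}

\subsection{Other working models}

In this subsection only, we assume full compliance and allow real-valued outcomes. Replace $\expit$ in the score equation and in the fitted values by a mean function $m:\mathbb R\to\mathbb R$ that has three continuous derivatives and satisfies $m'>0$. For example, $m=\exp$ gives Poisson regression. If $m$ is affine, calibration returns the estimator of \citet{Lin2013}, as \citet{CF2024} noted, and is therefore valid. No other choice is safe.

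\begin{theorem}\label{t:link}
Suppose that $m$ is not affine and $p\ge2$. For every $q>0$, the supremum of $\lim_n\pr(|T_n|>q)$ over sharp-null population sequences with a fixed finite support is at least $\pr(\chi^2_{p-1}>q^2)$.
\end{theorem}

Thus the calibrated test is invalid for every nonlinear link once $p\ge3$, and its worst-case size tends to one as $p$ grows.

\subsection{Cross-fitting}

We return to logistic models and binary outcomes. Split each arm at random into $K$ folds of equal size, up to rounding. For a unit in fold $k$, compute $\hat W_i$ from models fitted outside fold $k$, and then calibrate on the whole sample. This is the form of cross-fitted calibration in \citet{Kakehi2026}. Let $T_{n,K}$ be its $t$-statistic.

\begin{theorem}\label{t:cf}
(i) For every compliance pattern, $K\ge2$ and $q>0$, there are a dimension $p$ and a sequence in $\mathcal N_p$ such that $\liminf_n\pr(|T_{n,K}|>q)>\pr(\chi^2_1>q^2)$.

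(ii) There is a sharp-null sequence with full compliance and one three-valued covariate that satisfies Conditions~\ref{c:id} and \ref{c:reg} and has
\[
\lim_{K\to\infty}\ \liminf_{n\to\infty}\ \pr(|T_{n,K}|>q)=1\qquad\text{for every }q>0 .
\]
\end{theorem}

In part (ii) the limiting statistic is of order $K^{1/2}$. Cross-fitting removes a unit's influence on its own prediction, but calibration still magnifies the dependence between the folds.

\section{Tangent-calibrated Oaxaca--Blinder estimator}\label{sec:tob}

Theorem~\ref{t:limit} shows that the calibrated estimator adjusts for one random direction in $\mathcal T$. We adjust for all of $\mathcal T$ instead. Let $\hat F_i$ consist of $X_i$ and, for each fitted model, the fitted value $\mu_{\theta,i}$ and the gradient $\omega_{\theta,i}\tX_i$ at $\theta=\hat\theta_R(z)$. Let $F_i$ be the same vector at the population parameters. These regressors may be collinear, so we use ridge slopes with $\lambda=n^{-1/4}$:
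\[
\hat\gamma_R(z)=(s^2_{\hat F,z}+\lambda I)^{-1}s_{\hat FR(z)},\qquad
\gamma_R(z)=(S_F^2+\lambda I)^{-1}S_{FR(z)} .
\]
The \emph{tangent-calibrated} estimator $\hat\tau_\TOB=\hat\tau_Y/\hat\tau_D$ is \eqref{eq:est} with $V=\hat F$ and these slopes. In the next theorem, $\hat\nu$, $\nu_n$ and $\bar\nu_n$ refer to this estimator, and $q_{\alpha/2}$ is the upper $\alpha/2$ normal quantile.

\begin{theorem}\label{t:tob}
Assume Condition~\ref{c:id}(i)--(ii) and Condition~\ref{c:reg}.

(i) If $\liminf\bar\nu_n>0$, then the set
\[
\big\{t\in[-1,1]:\ np_1p_0(\hat\tau_Y-t\hat\tau_D)^2\le q_{\alpha/2}^2\,\hat\nu(t)\big\}
\]
has asymptotic coverage at least $1-\alpha$ for $\tau$.

(ii) If Condition~\ref{c:id}(iii) also holds, then $\hat\sigma^2_\TOB-\bar\sigma^2_\TOB\to0$ in probability. If in addition $\liminf\nu_n>0$, then $n^{1/2}(\hat\tau_\TOB-\tau)/\sigma_\TOB\to N(0,1)$ in distribution.
\end{theorem}

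The set in (i) is of the type introduced by \citet{Fieller1954}, and it needs no lower bound on the compliance rate. The theorem assumes neither a rank condition nor convergence of the populations. It therefore holds uniformly over populations that share the same constants and variance lower bounds. This robustness has no first-order cost in efficiency.

\begin{theorem}\label{t:eff}
Under Conditions~\ref{c:id} and \ref{c:reg},
\[
\sigma^2_\TOB\le\min(\sigma^2_\wald,\sigma^2_\ils,\sigma^2_\OB)+O(\lambda).
\]
If the eigenvalues of $S_W^2$ are bounded away from zero, then also $\sigma^2_\TOB\le\sigma^2_\COB+O(\lambda)$. Both inequalities hold with $\bar\sigma^2$ in place of $\sigma^2$. If Condition~\ref{c:null} holds instead of the rank condition, then $\hat\sigma^2_\TOB\le\hat\sigma^2_\COB+o_p(1)$.
\end{theorem}

By the last statement, the valid interval is asymptotically no longer than the calibrated interval even where the latter undercovers.

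\section{Extension to the multiplicative effect}\label{sec:mcate}

Let $G_i(z)=Y_i(z)D_i(z)$ and $J_i(z)=Y_i(z)\{1-D_i(z)\}$. The risk ratio among compliers is $\tau_M=-\tau_G/\tau_J$ \citep{Abadie2002,Ren2021}, so assignment has zero average effect on $G+\tau_MJ$. The proofs of Theorem~\ref{t:tob} and of the population inequalities in Theorem~\ref{t:eff} use only this property and boundedness. They therefore apply with $(G,-J,\tau_M)$ in place of $(Y,D,\tau)$. For this, $\tau_M$ must stay bounded, Condition~\ref{c:reg} must hold for the logistic models of $G$ and $J$, and $|\tau_J|\ge C_0$ replaces Condition~\ref{c:id}(iii).

\section{Numerical example}\label{sec:example}

The populations that approach the lower bound in Theorem~\ref{t:worst} have extreme fitted probabilities, and their limits need very large samples. Large distortions also occur without such extremes. Take full compliance and the three cells in Table~\ref{tab:ex}. Let $(X_2,\dots,X_p)$ be uniform on $\{-1,1\}^{p-1}$ in the third cell and zero in the other two.

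\begin{table}[ht]
\centering
\caption{A population with no treatment effect}\label{tab:ex}
\begin{tabular}{lccc}
\hline
Proportion of units & $4/28$ & $9/28$ & $15/28$\\
$X_1$ & $-1$ & $0$ & $2$\\
$Y(1)=Y(0)$ & $1$ & $0$ & $1$\\
Fitted probability $\mu$ & $1/4$ & $1/2$ & $9/10$\\
\hline
\end{tabular}
\end{table}

The score equation holds at $\theta=(0,\log3,0,\dots,0)^\T$. Cell by cell, $e=(13/328)(18,-13,3)$ and $\psi=\eta^2/\omega=(3,1,1/9)$. Put
\[
\varphi=\eta e-\|e\|^2\psi/E\psi\approx(-0.0787,\ 0.0530,\ -0.0108).
\]
Among functions of $X_1$, the range of $Q$ is the line spanned by $e$. Lemma~\ref{l:cells} in the Supplementary Material then gives $a=\G\varphi/\|e\|$, $\|v_\perp\|^2=\chi^2_{p-1}/100$ and $\G v_\perp=\chi^2_{p-1}/10$. By \eqref{eq:T},
\[
T=\frac{N_1}{(1+N_2^2/\chi^2_{p-1})^{1/2}},\qquad \frac{\G r}{\|e\|}=\frac{N_1}{1+N_2^2/\chi^2_{p-1}} .
\]
Here $N_1=\G(e-10\varphi)/\|e\|$ and $N_2=10\,\G\varphi/\|e\|$ are normal with variances $4.23$ and $1.12$, and are independent of $\chi^2_{p-1}$.

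As $p$ grows, $T$ tends to $N(0,4.23)$. The size of the nominal $5\%$ test tends to $0.34$, and the limiting mean squared error tends to $3.2$ times that of the Wald estimator. At $p=11$, quadrature gives a size of about $0.3$. These numbers are computed from the limiting distribution; we have not run simulations.

\section{Discussion}\label{sec:discussion}

Calibration on the fitted values from both arms does not inherit the guarantees of linear adjustment. At the null hypothesis, its worst-case squared $t$-statistic behaves like a chi-square variable with about $p$ degrees of freedom, and it can lose a factor of order $p$ in efficiency. Neither a different nonlinear link nor cross-fitting restores validity. Penalized calibration on the fitted values and their gradients does. Our negative results concern guarantees under misspecification, and do not imply that any particular published analysis is wrong. By Remark~\ref{r:size}, the type I error cannot be much inflated when $p\varrho^2$ is small.

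Several questions remain. We have not closed the gap of one degree of freedom in Theorem~\ref{t:worst}, or found the worst case under cross-fitting for a given number of folds. With a weak instrument, the two fits for the treatment received can also become collinear. Theorem~\ref{t:tob} covers that case for the modified estimator, but our upper bounds for the calibrated estimator do not. Finally, our theory keeps $p$ fixed as $n$ grows, and the choice of penalty in small samples deserves study.

\newpage
\appendix
\begin{center}{\LARGE\bf Supplementary Material}\end{center}

\section{Auxiliary results}

For $f=(f_1,\dots,f_n)$, write $\|f\|_n^2=n^{-1}\sum_i|f_i|^2$ and $\G_nf=(np_1p_0)^{1/2}(\bar f_1-\bar f_0)$. We have $\bar f_1-\bar f=p_0(\bar f_1-\bar f_0)$ and $\bar f_0-\bar f=-p_1(\bar f_1-\bar f_0)$. For non-random scalar $f$, the variable $\G_nf$ has mean zero and variance $S_f^2\le2\|f\|_n^2$. In particular, for non-random vectors with bounded fourth moments, within-arm covariances differ from population covariances by $O_p(n^{-1/2})$. Since $A$ has zero average effect, \eqref{eq:est} gives
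\begin{equation}\label{eq:basic}
(np_1p_0)^{1/2}(\hat\tau_Y-\tau\hat\tau_D)=\G_n\{p_0A(1)+p_1A(0)\}-\{p_0\hat\gamma_A(1)+p_1\hat\gamma_A(0)\}^\T\G_nV,
\end{equation}
where $\hat\gamma_A=\hat\gamma_Y-\tau\hat\gamma_D$. We use the finite-population central limit theorem of \citet{LD2017} in the following form.

\begin{lemma}\label{l:clt}
Let $f_i$ be non-random vectors with $S_f^2\to\Sigma$ and $\max_i|f_i-\bar f|^2/n\to0$, and let $p_1$ have a limit in $(0,1)$. Then $\G_nf\to N(0,\Sigma)$ in distribution. If each arm is split at random into $K$ equal folds, the $K$ within-fold differences in means, multiplied by $(np_1p_0/K)^{1/2}$, converge jointly to independent $N(0,\Sigma)$ vectors.
\end{lemma}

Bounded fourth moments give $\max_i|f_i|^2=O(n^{1/2})$, and so imply the condition on the maximum.

\begin{lemma}\label{l:fit}
Under Condition~\ref{c:reg}, each $\theta=\theta_R(z)$ stays bounded, and
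\[
\hat\theta_R(z)-\theta=H_R(z)^{-1}\frac1{n_z}\sum_{i:Z_i=z}\tX_i\{R_i(z)-\mu_{\theta,i}\}+o_p(n^{-1/2})=O_p(n^{-1/2}).
\]
If $f_\theta$ is $\mu_\theta$ or a coordinate of $\omega_\theta\tX$, then for each fixed $b$,
\[
\sup_{|\theta'-\theta|\le bn^{-1/2}}\big\{\|f_{\theta'}-f_\theta\|_n+|\G_n(f_{\theta'}-f_\theta)|\big\}=O_p(n^{-1/2}).
\]
\end{lemma}

\begin{proof}
Because $s^2\expit'(s)\le1$, we have $C|\theta|^2\le\theta^\T H_R(z)\theta\le1$. Let $\bar s$ be the within-arm mean of the scores. Their population mean is zero, so $\bar s=O_p(n^{-1/2})$. Let $\ell$ be the within-arm average logistic loss. Its Hessian at $\theta$ is $H_R(z)+O_p(n^{-1/2})$, and its third derivatives are bounded. Hence, uniformly for bounded $u$,
\[
n\{\ell(\theta+n^{-1/2}u)-\ell(\theta)\}=-n^{1/2}u^\T\bar s+\tfrac12u^\T H_R(z)u+o_p(1).
\]
The left side is convex in $u$. Its minimizer therefore exists with probability tending to one and is within $o_p(1)$ of the minimizer of the quadratic \citep{HP1993}. This proves the expansion.

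The first and second derivatives of $f_{\theta,i}$ in $\theta$ are bounded by constant multiples of $|\tX_i|^2$ and $|\tX_i|^3$. The first bound gives $\|f_{\theta'}-f_\theta\|_n=O(|\theta'-\theta|)$. The second gives
\[
\G_n(f_{\theta'}-f_\theta)=(\theta'-\theta)^\T\G_n\nabla f_\theta+O(n^{1/2}|\theta'-\theta|^2),
\]
and $\G_n\nabla f_\theta=O_p(1)$.
\end{proof}

The next identity is the basis of our logistic constructions. Suppose that the population is divided into cells. Cells $k=1,2,3$ have probabilities $\pi_k>0$, distinct constant values of $X_1$, and constant values of $Y$. The vector $(X_2,\dots,X_p)$ is uniform on $\{-1,1\}^{p-1}$ in cell 3 and zero elsewhere. By symmetry its logistic slopes vanish, so $\eta$ has a constant value $\eta_k$ in cell $k$. We allow further cells in which $\eta\tX$, $\omega\tX$ and $\omega\tX\tX^\T$ are zero; these will arise as limits.

Let $f_k$ be the indicator of cell $k$ divided by $\pi_k^{1/2}$, and let $g_k=\G f_k$. Let $\zeta_j=X_j/\pi_3^{1/2}$ for $j\ge2$. The $\zeta_j$ are orthonormal, and orthogonal to all functions of the cell. Let $\psi=\eta^2/\omega$ in the first three cells and $\psi=0$ elsewhere.

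\begin{lemma}\label{l:cells}
In this setting, with $\kappa=\G\psi/E\psi$,
\[
\omega\tX^\T H^{-1}\G(\eta\tX)=\sum_{k=1}^3\eta_kg_kf_k-\kappa\eta+\eta_3\sum_{j=2}^p(\G\zeta_j)\zeta_j .
\]
\end{lemma}

\begin{proof}
The matrix $H$ is block diagonal, with one block for $(1,X_1)$ and one for each $X_j$, $j\ge2$. The block of $X_j$ contributes $\omega X_j\G(\eta X_j)/E(\omega X_j^2)=\eta_3(\G\zeta_j)\zeta_j$.

Let $w$ be the contribution of the first block, and let $\xi=\sum_k\eta_kg_kf_k$. For $x=1$ and $x=X_1$, both $\langle w,x\rangle$ and $\langle\xi,x\rangle$ equal $\G(\eta x)$. On the three cells, the orthogonal complement of $1$ and $X_1$ is a line, and it contains $\eta$ by the score equation. Hence $w=\xi-\kappa\eta$ for some scalar $\kappa$. Since $w/\omega$ is affine in $X_1$, the score equation also gives $0=\langle w,\eta/\omega\rangle=\G\psi-\kappa E\psi$.
\end{proof}

\section{Proof of main results}

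\subsection{Proof of Theorem~\ref{t:limit}}

The population parameters are bounded by Lemma~\ref{l:fit}. By weak convergence and uniform integrability, each of their limit points solves the corresponding score equation under $P$, whose solution is unique. Thus $\theta_Y(1)$ and $\theta_Y(0)$ have a common limit, $H_Y(z)\to H$, and each $\theta_D(z)$ converges. Replacing these parameters by their limits, or $Y(1)$ by $Y=Y(0)$, changes each non-random vector below by $o(1)$ in $\|\cdot\|_n$. It therefore changes $\G_n$ by $o_p(1)$. Lemma~\ref{l:fit} now gives
\[
\hat U:=(np_1p_0)^{1/2}\{\hat\theta_Y(1)-\hat\theta_Y(0)\}=h+H^{-1}\G_n(\eta\tX)+o_p(1).
\]

Least squares is unchanged by an invertible linear transformation of the regressors. We may therefore replace $\hat\mu_Y(1)$ by
\[
(np_1p_0)^{1/2}\{\hat\mu_Y(1)-\hat\mu_Y(0)\}=\Big\{\int_0^1\omega_{s\hat\theta_Y(1)+(1-s)\hat\theta_Y(0)}\,ds\Big\}\tX^\T\hat U .
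\]
Call the new regressor vector $\hat V$, and let $\tilde V=(\omega\tX^\T\hat U,\mu,\mu_D(1),\mu_D(0))^\T$. All parameters in the integral are within $O_p(n^{-1/2})$ of $\theta_Y(0)$. By Lemma~\ref{l:fit}, $\|\hat V-\tilde V\|_n$ and $\G_n(\hat V-\tilde V)$ are $o_p(1)$. Also $\tau\to0$, so $\|A(z)-Y\|_n\to0$.

The vector $\tilde V$ is a linear transformation, with coefficients given by $\hat U$, of the non-random vector $\Phi=(\omega\tX^\T,\mu,\mu_D(1),\mu_D(0))^\T$. The within-arm covariances of $(\Phi,Y,D(z))$ converge to their values under $P$. By Lemma~\ref{l:clt}, $(\G_nY,\G_n\Phi,\hat U)$ converges jointly to $(\G(Y-EY),\G(\Phi-E\Phi),U)$.

The vector $U$ is nondegenerate, because $\eta$ never vanishes and $E(\tX\tX^\T)$ is nonsingular. By Condition~\ref{c:null}(iii), $v$ almost surely lies outside the line spanned by $e$. Hence $v\ne0$ and $r\ne0$. By Condition~\ref{c:null}(ii), the limiting covariance of $\tilde V$ is then almost surely nonsingular.

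We can thus apply the continuous mapping theorem. In both arms, the slopes for $A$ and $Y$ converge to those of the projection of $Y$ on $\mathcal W+\mathbb Rv$, whose residual is $r$. So \eqref{eq:basic} converges to $\G r$, jointly with $s_z^2(0)\to\|r\|^2$. The slopes for $D$ are $O_p(1)$, so $\hat\tau_D-\tau_D=o_p(1)$ and $\hat\tau_\COB=o_p(1)$. It follows that $\hat\nu(\hat\tau_\COB)-\hat\nu(0)=o_p(1)$. Dividing by $\hat\tau_D$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{t:worst}}

\paragraph{Upper bounds.} Let $\mathcal S$ be the span of the coordinates of $\eta\tX$, which has dimension $p+1$. The restriction of $\G$ to $\mathcal S$ can be written as $f\mapsto\rho\langle u,f\rangle$. Here $u$ is uniform on the unit sphere of $\mathcal S$, and $\rho$ is independent of $u$ with density proportional to $|x|^p\exp(-x^2/2)$ on $\mathbb R$. On the orthogonal complement of $\mathcal S$, the process $\G$ is independent of $(\rho,u)$.

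Because $h=0$, the function $v$ is $\rho$ times a function of $u$. Rescaling $v$ does not change $r$, so $r$ is a function of $u$ alone. Conditionally on $u$, we thus have
\[
T=\beta\rho+\beta'N,\qquad \beta^2+\beta'^2\le1,
\]
where $\beta=\langle u,r\rangle/\|r\|$ and $N$ is standard normal and independent of $\rho$. In particular $|T|$ has no atom at $q>0$, and the limit in (i) is $\pr(|T|>q)$.

We claim that $|\beta\rho+\beta'N|$ is stochastically no larger than $|\rho|$. By scaling up, we may assume $\beta^2+\beta'^2=1$. Rotating the joint density of $(\rho,N)$ shows that the density of $\beta\rho+\beta'N$ at $t\ne0$, divided by the density of $\rho$ at $t$, equals
\[
E|\beta+\beta'N/t|^p .
\]
This is an even convex function of $1/t$, so it is nonincreasing in $|t|$. The claim follows. Since $\rho^2\sim\chi^2_{p+1}$, this proves the upper bound in (i).

It also gives $E(T^2\mid u)\le p+1$. Since $\|r\|\le\|e\|$ and $\|e\|^2\le\min\{\var(Y),\var(\eta)\}$, the upper bounds in (ii) follow.

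\paragraph{Construction.} Take $0<L<x$ and a large $\Lambda$. Cells $1,2,3$ have
\[
(X_1,Y)=(-L,0),\quad(L,1),\quad(x,0).
\]
Let $\eta_k$ be the value of $Y-\expit(X_1)$ in cell $k$. Choose the probabilities so that $\pi_1+\pi_2+\pi_3=1/2$ and
\[
(\pi_1|\eta_1|,\ \pi_2|\eta_2|,\ \pi_3|\eta_3|)\ \propto\ (x-L,\ x+L,\ 2L).
\]
Define $X_2,\dots,X_p$ as in Lemma~\ref{l:cells}. These three cells satisfy the score equation at $\theta^*=(0,1,0,\dots,0)^\T$. Add four \emph{anchor} cells, indexed by $j\in\{-2,-1,1,2\}$. Each has probability $1/8$, $X_1=j\Lambda$ and $Y=1\{j>0\}$.

For two-sided non-compliance, take $D(1)\ge D(0)$ with
\[
P\{D(1)=1\mid X\}=\expit(1+X_1/\Lambda),\qquad P\{D(0)=1\mid X\}=\expit(-1+X_1/\Lambda).
\]
These two functions are then $\mu_D(1)$ and $\mu_D(0)$. For the other compliance patterns, replace $D(0)$, or both, by constants. We obtain finite populations by rounding the counts and setting $Y(1)=Y(0)=Y$.

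Let $\Lambda\to\infty$. The logistic loss of the anchors tends to zero uniformly near $\theta^*$, and the loss of the other cells is strictly convex with minimizer $\theta^*$. By convexity, the logistic parameter under $P$ tends to $\theta^*$. In the anchors, $\eta\tX$, $\omega\tX$ and $\omega\tX\tX^\T$ tend to zero, and $\mu\to1\{j>0\}$. All functions that define $(\G r,\|r\|)$ converge at each of the finitely many support points, whose probabilities are held fixed. We call the limit the \emph{ideal law}. Lemma~\ref{l:cells} applies to it.

Under the ideal law, the functions that span $\mathcal W$ are linearly independent even when restricted to the anchors. Indeed, $1$ and $\mu_D(1)-\mu_D(0)$ are even in $j$ and not proportional, while $\mu-1/2$ and $\mu_D(1)+\mu_D(0)-1$ are odd in $j$ and not proportional. Since $\eta$ vanishes on the anchors but is not zero, $e=Q\eta\ne0$. Also $\zeta_2\in\mathcal T$ is orthogonal to $e$. Thus Condition~\ref{c:null}(ii)--(iii) holds for the ideal law, and hence for all large $\Lambda$.

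For such $\Lambda$ the populations belong to $\mathcal N_p$, and $(\G r,\|r\|)$ converges almost surely to its ideal value as $\Lambda\to\infty$. By Fatou's lemma, it suffices to prove the lower bounds for ideal laws. We realize all of these with the same independent standard normal variables $g_1,\dots,g_7$ and $\G\zeta_2,\G\zeta_3,\dots$.

\paragraph{Lower bound in (i).} Fix $L$ and let $x\to\infty$. Then $\pi_1,\pi_2\to1/4$, the probability $\pi_3$ is of order $1/x$, and $\eta_3\to-1$. The values of $\psi$ in the three cells are $\exp(-L)$, $\exp(-L)$ and $\exp(x)$. Hence
\[
\pi_3^{1/2}\kappa=\pi_3^{1/2}\,\frac{\sum_k\pi_k^{1/2}\psi_kg_k}{\sum_k\pi_k\psi_k}\to g_3 .
\]
The functions that span $\mathcal W$ are bounded, and the anchors bound their Gram matrix from below. Therefore $e$ is uniformly bounded, and both $\|Qf_3-f_3\|$ and $\langle f_3,e\rangle$ are $O(\pi_3^{1/2})$. Also $\|e\|$ tends to a limit $e_*=e_*(L)$, which is positive by the argument that gave $e\ne0$.

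Apply $Q$ to Lemma~\ref{l:cells}. The term $-\kappa\eta$ becomes $-\kappa e$, so it affects $a$ but not $v_\perp$. We obtain
\begin{equation}\label{eq:ideal}
\pi_3^{1/2}a\to-e_*g_3,\qquad v_\perp=\eta_3\Big\{g_3f_3+\sum_{j=2}^p(\G\zeta_j)\zeta_j\Big\}+d,
\end{equation}
where $d$ is a function of the cell and
\[
\limsup_{x\to\infty}\|d\|\le\expit(-L)(g_1^2+g_2^2)^{1/2},\qquad |\G d|\le\|d\|\Big(\sum_{k=1}^7g_k^2\Big)^{1/2}.
\]
Almost surely $|a|\to\infty$, so \eqref{eq:T} gives $|T|-|\G v_\perp|/\|v_\perp\|\to0$. Now let $L\to\infty$. By \eqref{eq:ideal}, $T^2$ tends almost surely, in this iterated limit, to
\[
g_3^2+\sum_{j=2}^p(\G\zeta_j)^2\sim\chi^2_p .
\]
Fatou's lemma gives the lower bound in (i).

\paragraph{Lower bounds in (ii).} Take $L=1$. For large $p$, choose $x$ so that $\pi_3=1/p$, and let $p\to\infty$. The quantities $a$ and $d$ depend on $p$ only through $x$. By \eqref{eq:ideal} and the law of large numbers,
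\[
a/p^{1/2}\to-e_*g_3,\qquad \|v_\perp\|^2/p\to1,\qquad \G v_\perp/p\to-1 .
\]
Then \eqref{eq:T} gives
\[
p^{-1/2}\,\G r\to-\frac{e_*^2g_3}{1+e_*^2g_3^2}.
\]
By Fatou's lemma, $\liminf_pE\{(\G r)^2\}/p>0$. Since $\var(Y)$ and $\var(\eta)$ are at most one, this proves the bounds for large $p$. Decreasing $c_0$ covers the finitely many remaining values of $p$. \qed

\subsection{Proof of Theorem~\ref{t:link}}

Suppose that $P$ has finite support, the score equation has a solution under $P$, and $E(\eta^2\tX\tX^\T)$ is nonsingular. The score is the gradient of a strictly concave function, so the population parameters converge to that solution. The derivatives of $m$ are bounded on the relevant compact set. Hence the proofs of Lemma~\ref{l:fit} and Theorem~\ref{t:limit} apply, with $\mu=m(\tX^\T\theta)$ and $\omega=m'(\tX^\T\theta)$. As in the previous proof, $|T|$ has no atom at $q>0$.

The functions $m'(\ell)$ and $\ell m'(\ell)$ cannot both be affine functions of $m(\ell)$. If the first is, and $m$ is not affine, then $m(\ell)=c+c'\exp(c''\ell)$ with $c'c''\ne0$, and then the second is not. So there are $\ell_1<\ell_2<\ell_3$ on which at least one of the two is not an affine function of $m$.

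Take three cells of probability $(1-\epsilon)/3$ with $X_1=\ell_k$ and $Y=m(\ell_k)+\eta_k$, where
\[
(\eta_1,\eta_2,\eta_3)=(\ell_3-\ell_2,\ \ell_1-\ell_3,\ \ell_2-\ell_1).
\]
Add a fourth cell of probability $\epsilon$ with $X_1=\ell_3$ and $Y=m(\ell_3)+b$, where $b>0$. Let $(X_2,\dots,X_p)$ be uniform on $\{-1,1\}^{p-1}$ in this cell and zero elsewhere, and put $\zeta_j=X_j/\epsilon^{1/2}$.

First consider the law with only the three cells and the covariate $X_1$. Its parameter is $(0,1)^\T$, because $\eta$ is orthogonal to $1$ and $X_1$. A nonzero function with this property cannot be affine in the increasing function $m(X_1)$. Hence $e\ne0$, and the range of $Q$ is the line spanned by $e$. So $v=a\hat e$, and $a$ is a nondegenerate normal variable by the choice of the $\ell_k$.

For the four-cell law, the slopes of $X_2,\dots,X_p$ vanish and $H$ is block diagonal. As in Lemma~\ref{l:cells}, each $X_j$ contributes $(\G\zeta_j)\zeta_j$ times the residual in the fourth cell. As $\epsilon\to0$, this residual tends to $b$. The function $e$ and the contribution of the first block converge, in orthonormal coordinates, to their three-cell values. Thus Condition~\ref{c:null} holds for small $\epsilon$, and
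\[
v\to a\hat e+b\sum_{j=2}^p(\G\zeta_j)\zeta_j ,
\]
where $a$ does not depend on $b$. Letting $b\to0$ in \eqref{eq:T} gives $T^2\to\sum_j(\G\zeta_j)^2\sim\chi^2_{p-1}$ almost surely. Fatou's lemma completes the proof. \qed

\subsection{Proof of Theorem~\ref{t:cf}}

Assume the sharp null, Conditions~\ref{c:id} and \ref{c:reg}, and Condition~\ref{c:null}(i)--(ii). Let $\G_1,\dots,\G_K$ be independent copies of $\G$, and put $w_l=\omega\tX^\T H^{-1}\G_l(\eta\tX)$. Each training sample is a simple random sample, so Lemma~\ref{l:fit} applies to it. By Lemma~\ref{l:clt}, the difference between the two outcome fits used in fold $k$, multiplied by $(K-1)(np_1p_0/K)^{1/2}$, converges to $\sum_{l\ne k}w_l$. The other regressors have the same limits in all folds.

We can therefore repeat the proof of Theorem~\ref{t:limit} for functions $f(k,\cdot)$ of the fold and the unit, with $k$ uniform on $\{1,\dots,K\}$. The limit of $\G_n$ is now
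\[
\G f=K^{-1/2}\sum_k\G_k\{f(k,\cdot)-Ef(k,\cdot)\},
\]
and, with $\bar w=K^{-1}\sum_lw_l$,
\[
v(k,\cdot)=(K-1)Q\bar w-(w_k-\bar w).
\]
The second term is almost surely nonzero, and it is orthogonal to all functions that do not depend on $k$. So Condition~\ref{c:null}(iii) is not needed. We conclude that $T_{n,K}$ converges in distribution to the variable $T$ in \eqref{eq:T}, with this $\G$ and $v$.

\paragraph{Part (i).} As before, it suffices to consider the ideal law. Take $L=1$ and $\pi_3=1/p$, and let $p\to\infty$. Write $t_l=\G_lf_3$ and $\bar t=K^{-1}\sum_lt_l$. By Lemma~\ref{l:cells}, $-v/p^{1/2}=y+y'$ up to a remainder whose norm and whose value under $\G$ tend to zero in probability, where
\[
y(k,\cdot)=(K-1)\bar t\,e-(t_k-\bar t)\eta,\qquad
y'(k,\cdot)=p^{-1/2}\sum_{j=2}^p\sum_{l\ne k}(\G_l\zeta_j)\zeta_j .
\]
The function $y'$ is orthogonal to $e$ and $y$, and $\|y'\|^2\to K-1$. By the central limit theorem,
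\[
\G y'=(Kp)^{-1/2}\sum_{j=2}^p\sum_{k\ne l}(\G_k\zeta_j)(\G_l\zeta_j)\to N\{0,2(K-1)\},
\]
independently of the values of the $\G_l$ on functions of the cell. Up to a negligible remainder, $r=e-cy-cy'$ with
\[
c=\frac{(K-1)\bar t\,\|e\|^2}{\|y\|^2+K-1}.
\]
The limit of $c$ is almost surely nonzero.

Given $t_1,\dots,t_K$, the function $e-cy$ is bounded and has mean zero in each fold. Its coordinates on cell 3 vanish in the limit, because $\pi_3\to0$. So $\G(e-cy)$ is conditionally asymptotically normal with variance $\lim\|e-cy\|^2$. Hence, given $t_1,\dots,t_K$, the statistic $T$ converges to a centered normal variable with variance
\[
\lim_{p\to\infty}\frac{\|e-cy\|^2+2c^2(K-1)}{\|e-cy\|^2+c^2(K-1)}>1 .
\]
Thus $\pr(|T|>q)>\pr(\chi_1^2>q^2)$ for large $p$.

\paragraph{Part (ii).} Use Table~\ref{tab:ex} with $p=1$. The range of $Q$ is the line spanned by $e$. Therefore
\[
a=(K-1)\langle\bar w,\hat e\rangle,\qquad v_\perp(k,\cdot)=-(w_k-\bar w).
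\]
By Lemma~\ref{l:cells}, $\langle w_l,e\rangle=\G_l\varphi$, where $\varphi\ne0$ is given in Section~\ref{sec:example}. So $|a|\to\infty$ in probability as $K\to\infty$. By the law of large numbers, $\|v_\perp\|^2$ tends to the mean of $\|w_1\|^2$, which is positive, and $-K^{-1/2}\G v_\perp$ tends to the mean of $\G_1(w_1-Ew_1)$.

The centering does not affect this last mean, because $w_1$ is independent of $\G_11$. By Lemma~\ref{l:cells}, it equals
\[
\eta_1+\eta_2+\eta_3-\frac{E(\psi\eta)}{E\psi}=\frac7{20}-\frac7{34}>0 .
\]
By \eqref{eq:T}, $|T|/K^{1/2}$ converges in probability to a positive constant. \qed

\subsection{Proof of Theorem~\ref{t:tob}}

By Lemma~\ref{l:fit}, $\|\hat F-F\|_n$ and $\G_n(\hat F-F)$ are $O_p(n^{-1/2})$. The vector $F$ has bounded fourth moments. Hence the within-arm covariances of $(\hat F,R(z))$ differ from the population covariances of $(F,R(z))$ by $O_p(n^{-1/2})$.

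The slope $\gamma_R(z)$ minimizes $S^2_{R(z)-F^\T c}+\lambda|c|^2$. Comparison with $c=0$ shows that $|\gamma_R(z)|\le\lambda^{-1/2}$ and that the residual variance is bounded. Consequently,
\[
\hat\gamma_R(z)-\gamma_R(z)=(s^2_{\hat F,z}+\lambda I)^{-1}\big\{s_{\hat FR(z)}-S_{FR(z)}-(s^2_{\hat F,z}-S_F^2)\gamma_R(z)\big\}
\]
is $O_p(n^{-1/2}\lambda^{-3/2})=O_p(n^{-1/8})$. Since $\G_nF=O_p(1)$ and $|\tau|\le1$, equation \eqref{eq:basic} gives
\begin{equation}\label{eq:lin}
(np_1p_0)^{1/2}(\hat\tau_Y-\tau\hat\tau_D)=\G_n\{p_0B(1)+p_1B(0)\}+o_p(1).
\end{equation}
The same bounds show that the estimated residuals at $t=\tau$ differ from $B(z)$ by $o_p(1)$ in $\|\cdot\|_n$. The within-arm variance of $B(z)$ differs from $S^2_{B(z)}$ by $O_p(n^{-1/2}\lambda^{-1})$. Thus $\hat\nu(\tau)-\bar\nu_n=o_p(1)$.

We also have $\max_iB_i(z)^2=O(\lambda^{-1}n^{1/2})=o(n)$, and $\nu_n\le\bar\nu_n=O(1)$. Every subsequence has a further subsequence along which $\nu_n\to\nu$ and $\bar\nu_n\to\bar\nu\ge\nu$. Along it, \eqref{eq:lin} converges to $N(0,\nu)$ by Lemma~\ref{l:clt}. This proves (i).

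Applying the same expansion to $D$ gives $\hat\tau_D-\tau_D=O_p(n^{-1/2})$. Under Condition~\ref{c:id}(iii), it follows that $\hat\tau_\TOB-\tau=O_p(n^{-1/2})$. The function $\hat\nu(t)$ is quadratic in $t$ with bounded coefficients, so $\hat\nu(\hat\tau_\TOB)-\bar\nu_n=o_p(1)$. Part (ii) now follows from \eqref{eq:lin} and Slutsky's theorem. \qed

\subsection{Proof of Theorem~\ref{t:eff}}

Ridge slopes are linear in the outcome. So $\gamma_A(z)=\gamma_Y(z)-\tau\gamma_D(z)$ is the ridge slope of $A(z)$, and $p_0\gamma_A(1)+p_1\gamma_A(0)$ is the ridge slope of $p_0A(1)+p_1A(0)$. Let $c(1)$ and $c(0)$ be any bounded non-random vectors, and put $B'(z)=A(z)-F^\T c(z)$. The minimizing property gives
\begin{equation}\label{eq:oracle}
\nu_n\le S^2_{p_0B'(1)+p_1B'(0)}+O(\lambda),\qquad \bar\nu_n\le p_0S^2_{B'(1)}+p_1S^2_{B'(0)}+O(\lambda).
\end{equation}

The population regressors of all four competing estimators are coordinates of $F$. The slopes of the Wald and logistic Oaxaca--Blinder estimators are bounded by definition. Those of $\hat\tau_\ils$ are bounded because $\omega\le1/4$ and Condition~\ref{c:reg}(iii) imply that the eigenvalues of $S_X^2$ are at least $4C$. Those of $\hat\tau_\COB$ are bounded under the rank condition. The population inequalities therefore follow from \eqref{eq:var} and \eqref{eq:oracle}.

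Finally, assume Condition~\ref{c:null}. Let $r_*$ be the residual from projecting $Y$ on $\mathcal W+\mathcal T$ under $P$. Up to a constant, this projection is a fixed linear combination of the limits of the coordinates of $F$. Using its coefficients in \eqref{eq:oracle} gives $\limsup\bar\nu_n\le\|r_*\|^2$. Since $v\in\mathcal T$, we have $\|r\|\ge\|r_*\|$ almost surely. Theorems~\ref{t:limit} and \ref{t:tob}(ii) now give $\hat\sigma^2_\TOB\le\hat\sigma^2_\COB+o_p(1)$. \qed

\end{document}
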